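\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{{\bf Ball averages and Sobolev spaces on subsets of \boldmath$\R^d$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all doubling measures on $\R^d$ for which the square function of
Alabern, Mateu and Verdera characterizes the first order Sobolev space of Haj\l asz,
with equivalent seminorms. This happens, for one or for all $1<p<\infty$, exactly
when the displacement of the center of mass of balls satisfies a Carleson condition.
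For Ahlfors regular measures the condition is uniform rectifiability. No Poincar\'e
inequality, connectivity or prescribed dimension is assumed.
\end{abstract}

\section{Introduction}

In this paper we find out on which subsets of Euclidean space a Sobolev function can be
recognized by comparing it with its means on balls. Let $\mu$ be a Radon measure on $\R^d$
with support $X$. We always assume that $\mu$ is doubling, that is,
$\mu(B(x,2r))\le C\mu(B(x,r))$ for $x\in X$ and $r>0$. Write $f_B$ for the $\mu$-mean of $f$
on $B$ and set
$$
S(f)^2(x)=\int_0^\infty\left|\frac{f_{B(x,t)}-f(x)}{t}\right|^2\frac{dt}{t},\quad x\in X.
$$
For Lebesgue measure, Alabern, Mateu and Verdera \cite{AMV} proved that $f\in L^p$ is in
$W^{1,p}$ if and only if $S(f)\in L^p$. They proposed this condition as a definition of
$W^{1,p}(X)$ on metric measure spaces, and asked how the resulting space is related to those of
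Haj\l asz \cite{H} and Shanmugalingam \cite{Sh}. (They stop the integral at $\diam X$, which
gives the same space.) Recall that $\|f\|_{\dot M^{1,p}}$ is the infimum of $\|g\|_p$ over all
$g\geq0$ such that
$$
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))
$$
outside a null set. The Haj\l asz space $M^{1,p}$ consists of the $f\in L^p$ for which this
infimum is finite.

The answer is easiest to state when $\mu$ is Ahlfors regular: $S$ characterizes $M^{1,p}$ if
and only if $\mu$ is uniformly rectifiable. For general $\mu$ we need two coefficients. The first
is what one finds on applying $S$ to the coordinate functions,
$$
b(x,t)=\frac1t\fint_{B(x,t)}(y-x)\,d\mu(y).
$$
The second measures the distance to the \emph{flat} measures $\sigma=c\,\cH^n|_L$, where $c>0$
and $L$ is an affine plane of any dimension $0\le n\le d$. Set
$$
\dist_{x,r}(\mu,\sigma)=\frac1{r\mu(B(x,r))}\sup\left|\int h\,d(\mu-\sigma)\right|,
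\qquad \alpha(x,r)=\inf_\sigma\dist_{x,r}(\mu,\sigma)\le1,
$$
the supremum being over $1$-Lipschitz functions $h$ vanishing outside $B(x,r)$. These are the
numbers of Tolsa \cite{To}, with the dimension left free as in \cite{ADT}. We call $a(x,r)$ a
\emph{Carleson function} if
$$
\int_{B(x_0,R)}\int_0^R|a(x,r)|^2\,\frac{dr}r\,d\mu(x)\le C\mu(B(x_0,R)),\quad x_0\in X,\ R>0.
$$

\begin{teor}\label{T1}
The function $b$ is a Carleson function if and only if $\alpha$ is.
\end{teor}

The dimension may really depend on the point and on the scale, as it does for Lebesgue measure on
a thin slab or for counting measure on $\mathbb Z^d$. Next we need a theorem of Dorronsoro type
\cite{Do} for such measures. Following \cite{AzMV}, set
$$
\gamma_f(x,r)=\inf_{\ell\ \mathrm{affine}}\left\{\fint_{B(x,r)}\frac{|f-\ell|}{r}\,d\mu
+\alpha(x,r)\,|\nabla\ell|\right\}.
$$

\begin{teor}\label{T2}
If $\alpha$ is a Carleson function and $1<p<\infty$, then for locally integrable $f$
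$$
\left\|\left(\int_0^\infty\gamma_f(\cdot,r)^2\,\frac{dr}r\right)^{1/2}\right\|_p
\le C\,\|f\|_{\dot M^{1,p}}.
$$
\end{teor}

We can now state the main result.

\begin{teor}\label{T3}
For a doubling measure $\mu$ on $\R^d$ the following are equivalent.

(1) For some $1<p<\infty$ one has $\|S(f)\|_p\le C\|f\|_{\dot M^{1,p}}$ for all compactly
supported Lipschitz functions $f$.

(2) For every $1<p<\infty$, a function $f\in L^p$ is in $M^{1,p}$ if and only if $S(f)\in L^p$,
and
$$
\|S(f)\|_p\simeq\|f\|_{\dot M^{1,p}}.
$$

(3) $b$ is a Carleson function.

(4) $\alpha$ is a Carleson function.
\end{teor}

\begin{coro}
(a) If $\mu(B(x,r))\simeq r^s$ for $x\in X$ and $0<r<\diam X$, where $s>0$ and $\diam X>0$, then
(2) holds if and only if $s$ is an integer and $\mu$ is uniformly $s$-rectifiable.

(b) If $\Omega$ is a bounded Lipschitz domain and $\mu$ is Lebesgue measure on $\Omega$, then
$W^{1,p}(\Omega)=\{f\in L^p:S(f)\in L^p\}$ for $1<p<\infty$.

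(c) If (2) holds for $\mu$, then it holds for the image of $\mu$ under any bi-Lipschitz map of $X$
into a Euclidean space.
\end{coro}

Part (b) confirms, in the first order case, what was expected in \cite{AMV} for smooth domains.
Part (c) is not visible from the definition of $S$, because a bi-Lipschitz map destroys the
symmetry of balls on which $S$ relies.

The theorem of \cite{AMV} has been extended in settings with a large symmetry group; see for
instance \cite{HL,DLYY,BLP}. The work closest to ours concerns Ahlfors regular measures. For
these, Villa \cite{Vi} proved that uniform rectifiability implies (3), and the converse follows
from \cite{JNT}. Together with \cite{To} this gives Theorem \ref{T1} in that case. Theorem
\ref{T2} on uniformly rectifiable sets is due to Azzam, Mourgoglou and Villa \cite{AzMV}, after
David and Semmes \cite{DS} for Lipschitz functions. They also bound the tangential gradient of a
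Lipschitz function by a square function of the $\gamma_f$. The problem of obtaining such results
with $S$ is raised in \cite{AzMV} and is mentioned as work in progress in \cite{Vi}. To our
knowledge the inequality $\|f\|_{\dot M^{1,p}}\le C\|S(f)\|_p$ is new even on Lipschitz graphs,
and Theorems \ref{T1} and \ref{T2} are new without Ahlfors regularity.

That inequality is the heart of the matter. In $\R^d$ it follows by polarization from an $L^2$
identity, which we do not have. We attach to $f$ a gradient at each scale and follow it along a
random walk with shrinking steps. Its squared length then behaves like that of a martingale, up to
errors of second order, and this proves Theorem \ref{T2} without a corona decomposition. For the
reverse inequality those errors are too large to be absorbed, and two more ideas are needed. First,
through any $N$ consecutive scales $f$ agrees, up to an error controlled by $S(f)$, with a smooth
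function of the ambient space. For an affine function, passing to a smaller scale essentially
projects the gradient orthogonally, which cannot increase it. Second, the errors left over are
governed by one scale in every $N$, and the pigeonhole principle makes them small.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}. A reader who
takes (3) and (4) together as the hypothesis may go from subsection 2.2 directly to section 3.

Balls are open, and means and norms refer to $\mu$. Constants, including those in $\lesssim$,
$\simeq$ and $O(\cdot)$, may depend on $d$, $p$, the doubling constant and the Carleson constant
being assumed. Other dependence is shown by subscripts. We write $M$ for the Hardy--Littlewood
maximal operator, which is bounded on $L^p(\ell^2)$ by the Fefferman--Stein inequality \cite{GLY}.
Set
$$
\omega_f(x,r)=\frac1r\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu,\qquad
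f^\sharp_r(x)=\sup_{t\ge r}\omega_f(x,t),\qquad f^\sharp=\sup_{r>0}f^\sharp_r.
$$
Then $\|f^\sharp\|_p\simeq\|f\|_{\dot M^{1,p}}$. Indeed, $f^\sharp\lesssim Mg$ for any admissible
$g$, and telescoping means shows that $Cf^\sharp$ is admissible. We say that $a(x,r)$ is
\emph{almost monotone} if $a(y,s)\le C_\lambda\,a(x,r)$ whenever $|x-y|+s\le r\le\lambda s$. The
functions $\alpha$, $\omega_f$ and $\gamma_f$ have this property, which we use freely, in
particular to pass between sums and integrals over scales. From the definitions,
\begin{equation}\label{ag}
\alpha\,\omega_f\lesssim\gamma_f\le\omega_f .
\end{equation}
The orthogonal projection onto a plane $L$ is denoted by $\pi$, and its linear part by $\Pi$.

\section{Proof of Theorem \ref{T1}}

\subsection{Flat measures and smooth means}

We begin with some facts familiar from \cite{To} and \cite{ADT}.

\begin{lemma}\label{flat}
For $0<\eta\le1/100$ there is $\ve>0$ with the following property. Let $\sigma=c\,\cH^n|_L$ and
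$a=\dist_{x,r}(\mu,\sigma)\le\ve$. Then

(i) $\fint_{B(x,r/2)}\dist(y,L)\,d\mu(y)\lesssim ar$.

(ii) In $B(x,r/2)$, each of $X$ and $L$ is within $\eta r$ of the other. Moreover
$\mu(B(y,s))\simeq cs^n$ for $y\in X\cap B(x,r/2)$ and $\eta r\le s\le r/2$, with constants
independent of $\eta$.

(iii) Let $y\in X\cap B(x,r/4)$, $\eta r\le s\le r$, $\sigma'=c'\cH^{n'}|_{L'}$ and
$a'=\dist_{y,s}(\mu,\sigma')\le\ve$. Then $n'=n$ and
$$
\|\Pi'-\Pi\|+r^{-1}|\pi'y-\pi y|+|c'/c-1|+\dist_{x,r}(\mu,\sigma')\le C_\eta(a+a').
$$
\end{lemma}

\begin{proof}
Test with the functions $(s-|\cdot-y|)_+$, whose $\mu$-integrals are bounded below by doubling when
$y\in X$. This shows first that $L$ passes near $x$ and $cr^n\simeq\mu(B(x,r))$, and then (ii).
Testing with $\dist(\cdot,L)$ times a cut-off gives (i).

In (iii) both flat measures are close to $\mu$ in $B(y,s/2)$. The same test therefore bounds the
$\sigma'$-mean of $\dist(\cdot,L)$ on $B(y,s/4)$ by $C_\eta(a+a')r$. Since $\dist(\cdot,L)$ is the
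norm of an affine map, its supremum on $L'\cap B(y,s/4)$ obeys the same bound. The roles of $L$ and
$L'$ can be exchanged, and the claims about the planes follow. Testing with $(s/2-|\cdot-y|)_+$
compares $c$ with $c'$, and the last term is then bounded by the triangle inequality.
\end{proof}

When $\alpha(x,r)$ is small the infimum defining it is attained. We choose a minimizer in a Borel
way and call it \emph{optimal} for $B(x,r)$. By (ii), if $h$ is a function on $L$ supported in
$B(\pi x,r/4)$, we may multiply $h\circ\pi$ by a cut-off without changing it on
$(X\cap B(x,r/2))\cup L$. Hence
\begin{equation}\label{tr}
\left|\int_{B(x,r/2)}h\circ\pi\,d\mu-\int h\,d\sigma\right|
\lesssim a\,\mu(B(x,r))\,(\|h\|_\infty+r\Lip h).
\end{equation}

Fix a smooth non-increasing $\psi$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. For
$z\in\R^d$ with $\dist(z,X)<s/4$ set
$$
A_sf(z)=\frac{\int\psi(|z-y|/s)f(y)\,d\mu(y)}{\int\psi(|z-y|/s)\,d\mu(y)}.
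$$
For $x\in X$, differentiating in the first case and writing $\psi$ as a superposition of indicator
functions in the second, we get
\begin{gather}
|\nabla^jA_sf|\lesssim s^{1-j}\omega_f(x,2s)\quad\text{on }B(x,s/4),\quad j=1,2,\label{A1}\\
|A_sf(x)-f(x)|\lesssim\frac1s\int_0^s|f_{B(x,t)}-f(x)|\,dt.\label{A2}
\end{gather}
If $\mu$ is replaced by a flat measure $\sigma$, then $A_s\id=\pi$ by symmetry. Comparing
numerators and denominators we see that, when $a=\dist_{x,8s}(\mu,\sigma)$ is small,
\begin{equation}\label{A3}
|\nabla^j(A_s\id-\pi)|\lesssim a\,s^{1-j}\quad\text{on }B(x,s/4),\quad j=0,1,2.
\end{equation}

\subsection{A Carleson embedding}

\begin{lemma}\label{emb}
Let $0\le a_k\lesssim1$, $k\in\mathbb Z$, be functions on $X$ with
$|a_k(x)-a_k(y)|\lesssim(2^k|x-y|)^{1/2}$. Set $T_j=(\sum_{k\ge j}a_k^2)^{1/2}$ and assume that
$\fint_{B(x,2^{-j})}T_j\,d\mu\lesssim1$ for all $x$ and $j$. Then
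$\fint_{B(x,2^{-j})}T_j^q\,d\mu\le C_q$ for all $q<\infty$. Moreover, for any functions $u_k$,
$$
\Big\|\Big(\sum_ka_k^2u_k^2\Big)^{1/2}\Big\|_p\lesssim\|u^*\|_p,\qquad
u^*(x)=\sup\{|u_k(y)|:k\in\mathbb Z,\ |y-x|<2^{-k}\}.
$$
\end{lemma}

\begin{proof}
On a ball $B(x,2^{-i})$ with $i\le j$ we have $T_j\le T_i$. If $i>j$, then on that ball $T_j$ differs
from the constant $(\sum_{j\le k<i}a_k(x)^2)^{1/2}$ by at most $T_i+C$. So $T_j$ is in $BMO$,
uniformly in $j$, and the first claim follows from the John--Nirenberg inequality \cite{CW}.

For the second we may assume that only finitely many $u_k$ are non-zero. Given $i\in\mathbb Z$, the
balls $B(y,2^{-k})$ with $|u_k(y)|>2^i$ lie in $U_i=\{u^*>2^i\}$. Select greedily, by decreasing
radius, a disjoint subfamily $\mathcal B_i$ such that each of these balls meets a ball of
$\mathcal B_i$ of at least the same radius. With $T_B=T_j$ for $B$ of radius $2^{-j}$,
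$$
\sum_ka_k^2u_k^2\lesssim\sum_i4^i\sum_{B\in\mathcal B_i}\chi_{2B}\,T_B^2 .
$$
If $p\le2$, raise this to the power $p/2$ term by term and integrate. The result is
$C\sum_i2^{ip}\mu(U_i)\simeq\|u^*\|_p^p$. If $p>2$, integrate against $h\ge0$ of norm one in
$L^{(p/2)'}$ and take $1<s<(p/2)'$. By H\"older's inequality
$\int_{2B}T_B^2h\,d\mu\lesssim\int_B(Mh^s)^{1/s}d\mu$, so the total is at most
$C\int(u^*)^2(Mh^s)^{1/s}d\mu\lesssim\|u^*\|_p^2$.
\end{proof}

We use the lemma for two sequences. The first is
\begin{equation}\label{bk}
b_k(x)=\left(\int_{2^{-k}}^{2^{1-k}}|b(x,t)|^2\,\frac{dt}t\right)^{1/2}.
\end{equation}
It has the required continuity. Indeed, if $h=|x-y|<t/4$, then $|b(x,t)-b(y,t)|$ is bounded by a
constant, and also by
$$
C\,\frac ht+C\,\frac{\mu\{z:t-h\le|z-x|\le t+h\}}{\mu(B(x,t))},
$$
whose mean over $2^{-k}<t<2^{1-k}$ is $O(2^kh)$ by Fubini.

The second is $A_{2^{-k}}[\alpha(\cdot,(\lambda+1)2^{-k})]$ for a fixed $\lambda\ge1$. It is
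Lipschitz at scale $2^{-k}$ and lies between constant multiples of $\alpha(\cdot,\lambda2^{-k})$
and $\alpha(\cdot,(\lambda+2)2^{-k})$. So, if $\alpha$ is a Carleson function, the embedding holds
with $a_k=\alpha(\cdot,\lambda2^{-k})$. In particular
\begin{equation}\label{ce}
\Big\|\Big(\sum_{2^{-k}\ge r}\alpha(\cdot,\lambda2^{-k})^2(f^\sharp_{2^{-k}})^2\Big)^{1/2}\Big\|_p
\le C_\lambda\|f^\sharp_r\|_p,\quad r>0.
\end{equation}

\subsection{Most balls are almost flat}

In this subsection and the next, $b$ is a Carleson function. The arguments of this one are related
to the study of symmetric measures in \cite{MP} and \cite{JNT}, and the use of real analyticity goes
back to \cite{KP}. Set
$$
\bar b(x,r)=\fint_{B(x,r)}\frac1r\int_0^r|b(y,t)|\,dt\,d\mu(y),\qquad
\beta_n(x,r)=\inf_{\dim L=n}\fint_{B(x,r)}\frac{\dist(y,L)}r\,d\mu(y).
$$
By Schwarz and Fubini, $\bar b$ is a Carleson function. It is also almost monotone.

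\begin{lemma}\label{beta}
There are $c_0>0$ and $Q\ge8$ such that $\beta_n(x,r)\le c_0$ implies
$$
\beta_n(x,r/Q)\le\tfrac12\beta_n(x,r)+C\,\bar b(x,r).
$$
\end{lemma}

\begin{proof}
Let $r=1$, $n<d$, and let $L$ realize $\beta=\beta_n(x,1)$. Set $h(y)=y-\pi y$ and $H=A_{1/2}h$. By
\eqref{A1}, $|\nabla H|+|\nabla^2H|\lesssim\beta$ on $B(x,1/8)$. By \eqref{A2},
$|h(y)-H(y)|\lesssim\int_0^1|b(y,t)|\,dt$ for $y\in X$.

Let $\ell$ be the Taylor polynomial of degree one of $H$ at $x$. The affine map $h-\ell$ takes values
in $\ker\Pi$, and its linear part is $I-\Pi+O(\beta)$. If $c_0$ is small its zero set is therefore an
$n$-plane $L'$, and $\dist(\cdot,L')\le2|h-\ell|$. On $B(x,1/Q)$ we have
$|h-\ell|\le|h-H|+C\beta Q^{-2}$. Thus $\beta_n(x,1/Q)\le C_Q\bar b(x,1)+C\beta/Q$, and we take $Q$
large.
\end{proof}

Decreasing $c_0$, we may also assume that $\beta_{n-1}(x,r)>c_0$ whenever $\mu$ is close enough in
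$B(x,2r)$ to an $n$-dimensional flat measure. This is possible by Lemma \ref{flat}(ii).

Let $r_k=Q^{-k}$, and let $n_k(x)$ be the least $n$ with $\beta_n(x,r_k)\le c_0$. It exists because
$\beta_d=0$. Write $\beta^k(x)=\beta_{n_k(x)}(x,r_k)$ and
$$
E_k(x)=\beta^k(x)^2+\bar b(x,r_k)^2+|n_{k+1}(x)-n_k(x)|.
$$
By Lemma \ref{beta}, $n_{k+1}\le n_k$ unless $\bar b(\cdot,r_k)\gtrsim1$. Hence the total variation of
$(n_k)_{k\ge j}$ is at most $d+C\sum_{k\ge j}\bar b(\cdot,r_k)^2$. Also
$\beta^{k+1}\le\frac12\beta^k+C\bar b(\cdot,r_k)+c_0|n_{k+1}-n_k|$. Summing, we get
\begin{equation}\label{Ek}
\sum_{k\ge j}\int_{B(x,r_j)}E_k\,d\mu\lesssim\mu(B(x,r_j)).
\end{equation}

\begin{lemma}\label{weak}
For each $\ve>0$ the indicator function of $\{\alpha>\ve\}$ is a Carleson function.
\end{lemma}

\begin{proof}
By \eqref{Ek} and almost monotonicity, it is enough to find, for each $\ve$, an integer $m$ such that
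$$
\alpha(x,r_k)>\ve\quad\Longrightarrow\quad\sum_{|j-k|\le m}\fint_{B(x,r_k)}E_j\,d\mu>e^{-m^2}.
$$
Suppose that no $m$ works for all measures with the given doubling constant. After rescaling we have
counterexamples $\mu_m$ with $x=0$, $k=0$ and $\mu_m(B(0,1))=1$. Along a subsequence they converge
weakly to a doubling measure $\nu$, and by doubling their supports converge locally in the Hausdorff
distance.

Let $G_m$ be the set of $y\in B(0,1)\cap\supp\mu_m$ with $\sum_{|j|\le m}E_j(y)\le e^{-m^2/2}$. Then
$\mu_m(B(0,1)\setminus G_m)\to0$, and for $y\in G_m$ the integer $n_j(y)$ is the same for all
$|j|\le m$. Let $n$ be its least value on $G_m$. We may assume that $n$ does not depend on $m$.

Use the bound for $E_{-m}$ at a point of $G_m$ where the value $n$ is attained, and note that
$\mu_m(B(0,2Q^m))\le C^m$. We find that $\nu$ is supported on an $n$-plane $L$, and that
$\int g(|y-z|)(y-z)\,d\nu(y)=0$ for $z\in\supp\nu$ and every compactly supported Lipschitz $g$. Since
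$\nu$ has polynomial growth we may take $g(t)=e^{-t^2}$. So the gradient of the real analytic function
$$
u(z)=\int e^{-|z-y|^2}d\nu(y),\quad z\in L,
$$
vanishes on $\supp\nu$.

If $u$ is constant, taking Fourier transforms shows that $\nu$ is flat. Then the numbers $\alpha(0,1)$
of $\mu_m$ tend to zero, a contradiction.

If $u$ is not constant, let $j\ge1$ be the largest integer such that all derivatives of $u$ of orders
$1,\dots,j$ vanish on $\supp\nu\cap B(0,1/2)$. Some derivative of order $j$ has non-zero gradient at a
point $z$ of this set. Near $z$, $\supp\nu$ is thus contained in a smooth hypersurface of $L$. Hence,
for some $i\ge1$, the set $\supp\nu\cap B(z,3r_i)$ is within $c_0r_i/2$ of an $(n-1)$-plane. For large
$m$ there is $y\in G_m\cap B(z,r_i)$, and for it $\beta_{n-1}(y,r_i)\le c_0$. This contradicts the
minimality of $n$.
\end{proof}

\subsection{From \boldmath$b$ to $\alpha$}

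\begin{lemma}\label{lin}
For each small $\delta>0$ there is $\ve>0$ such that, if $\alpha(x,100Qr)\le\ve$ and
$10r\le r_k<10Qr$, then
$$
\alpha(x,r)\le C_\delta\left(E_k(x)^{1/2}+\alpha(x,100Qr)^2\right)
+C\delta\fint_{B(x,3r)}\alpha(y,10\delta r)\,d\mu(y).
$$
\end{lemma}

\begin{proof}
Let $r=1$, $a=\alpha(x,100Q)$ and $e=E_k(x)^{1/2}$. By the choice of $c_0$, the optimal measure for
$B(x,100Q)$ has dimension $n=n_k(x)$. Let $L$ realize $\beta_n(x,r_k)$. The mean of $\dist(\cdot,L)$ on
$B(x,10)$ is $O(e)$, and it is also $O(a)$. As in Lemma \ref{flat}(iii), $L$ is then $O(a)$-close to
the optimal plane, and so $\dist_{x,20}(\mu,\sigma)\lesssim a$ for some $\sigma=c\,\cH^n|_L$. Normalize
$c=1$ and let $\nu$ be the image under $\pi$ of $\mu|_{B(x,10)}$. If $h$ is $1$-Lipschitz and vanishes
outside $B(x,1)$, then
\begin{equation}\label{proj}
\int h\,d\mu=\int h\,d\nu+O(e).
\end{equation}
This settles the case $n=0$, so let $n\ge1$.

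Let $\Phi$ be the radial probability density on $\R^n$ which is supported in $\{|z|\le\delta\}$ and has
$\nabla\Phi(z)=-c_\delta\,\psi(|z|/\delta)z$. Set $u=\Phi*\nu$ on $L$. Since $\Phi*\sigma$ is constant,
\eqref{tr} gives $|\nabla u|+|\nabla^2u|\le C_\delta a$ on $L\cap B(\pi x,4)$. For $y\in X\cap B(x,4)$,
$$
\nabla u(\pi y)=c_\delta\,\Pi\int_{B(x,10)}\psi(|\Pi(y'-y)|/\delta)\,(y'-y)\,d\mu(y').
$$
Removing the projection inside $\psi$ costs $C_\delta(\dist(y,L)+e)$, and what remains is at most
$C_\delta\int_0^1|b(y,t)|\,dt$ by \eqref{A2}. Therefore $\int_{B(\pi x,3)}|\nabla u|\,d\nu\le C_\delta e$.
Now apply \eqref{tr} to $|\nabla u|$ times a cut-off. This function has Lipschitz norm $C_\delta a$, so
the error is $C_\delta a^2$. By Poincar\'e's inequality on $L$ there is $c'>0$ with
\begin{equation}\label{dens}
\int_{B(\pi x,2)}|u-c'|\,d\sigma\le C_\delta(e+a^2).
\end{equation}

On $L$ we decompose
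$$
h=h*\Phi*\Phi+\int h_z\,d\sigma(z),\qquad h_z=\big(h-(h*\Phi)(z)\big)\,\Phi(\cdot-z).
$$
By \eqref{dens}, $\int h*\Phi*\Phi\,d\nu=c'\int h\,d\sigma+O_\delta(e+a^2)$. The function $h_z$ vanishes
unless $z\in B(\pi x,2)$. It is supported in $\overline B(z,\delta)$, has $\sigma$-integral zero, and
$\Lip h_z\lesssim\delta^{-n}$.

Take $y\in X\cap B(z,\delta)$ and let $\sigma'$ be optimal for $B(y,10\delta)$. If $\ve$ is small, Lemma
\ref{flat} shows that the image of $\sigma'$ under $\pi$ is a multiple of $\sigma$. It also shows that,
on $X\cap B(x,10)$ and on $\supp\sigma'$, the function $h_z\circ\pi$ vanishes outside $B(y,3\delta)$.
Hence $\int h_z\circ\pi\,d\sigma'=0$ and
$$
\left|\int h_z\,d\nu\right|\lesssim\delta^{1-n}\mu(B(y,10\delta))\,\alpha(y,10\delta)
\lesssim\delta\,\alpha(y,10\delta).
$$
Average in $y$, using $\mu(B(z,\delta))\simeq\delta^n$, and integrate in $z$. Together with \eqref{proj}
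this gives the required bound for $\dist_{x,1}(\mu,c'\sigma)$.
\end{proof}

Fix $0<r_*<R_*$ and let $\mathcal N$ be the supremum of
$$
\fint_{B(x_0,R)}\int_{r_*}^R\alpha(x,r)^2\,\frac{dr}r\,d\mu(x)
$$
over $x_0\in X$ and $r_*<R\le R_*$. It is finite. Square the inequality in Lemma \ref{lin} and integrate.
The pairs with $\alpha(x,100Qr)>\ve$ are handled by Lemma \ref{weak}, and the terms $E_k$ by \eqref{Ek}.
Radii outside $(r_*,R)$ contribute at most $C_\delta$, and a ball of radius $4R$ is covered by boundedly
many balls of radius $R$. Thus
$$
\mathcal N\le C_{\delta,\ve}+(C_\delta\,\ve^2+C\delta^2)\,\mathcal N.
$$
Choosing first $\delta$ and then $\ve$, we bound $\mathcal N$ independently of $r_*$ and $R_*$. So $\alpha$
is a Carleson function.

\subsection{From \boldmath$\alpha$ to $b$}

We claim that, for every $x\in X$,
\begin{equation}\label{ab}
\left(\int_r^{2r}|b(x,t)|^2\frac{dt}t\right)^{1/2}\lesssim\sum_{i\ge-1}2^{-i/2}
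\left(\alpha(x,s_ir)+\fint_{B(x,10r)}\alpha(y,s_ir)\,d\mu(y)\right),
\end{equation}
where $s_i=100\cdot2^{-i}$. If $\alpha$ is a Carleson function, then so is the right hand side, by
Minkowski's inequality and Fubini. Thus \eqref{ab} will finish the proof of Theorem \ref{T1}.

Let $r=1$. We may assume that $a=\alpha(x,100)$ is small. Let $\sigma$ be optimal for $B(x,100)$,
normalize $c=1$, and put the origin at $\pi x$. We have $|A_s\id(x)-A_{s/2}\id(x)|\lesssim s\,\alpha(x,8s)$,
by \eqref{A3} if $\alpha(x,8s)$ is small and trivially otherwise. Since $A_s\id(x)\to x$, it follows that
$\dist(x,L)\lesssim\sum_{i\ge0}2^{-i}\alpha(x,s_i)$.

Let $\nu$ be the image under $\pi$ of $\mu|_{B(x,10)}$ and set $N(t)=\int_{|z|<t}z\,d\nu(z)$. For $1<t<2$,
$$
\left|\int_{B(x,t)}(y-x)\,d\mu(y)-N(t)\right|\lesssim a+\dist(x,L)
+\mu\{y\in B(x,10):|\Pi(y-x)|<t\le|y-x|\}.
$$
A given $y$ belongs to the last set for an interval of $t\in(1,2)$ of length at most $|(I-\Pi)(y-x)|^2$.
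By Minkowski's inequality the last term has norm $O(a+\dist(x,L))$ in $L^2(1,2)$. It remains to estimate
$N$, and we may assume that $n\ge1$.

Let $\Phi$ be a smooth radial probability density supported in the unit ball of $\R^n$, and let subscripts
denote $L^1$-normalized dilations. Then $\Phi_{s/2}-\Phi_s=s\operatorname{div}\Psi_s$ for a smooth odd
vector field $\Psi$ supported in the unit ball. For almost every $t$, $N(t)$ is the limit as $s\to0$ of
$\int_{|z|<t}z\,(\Phi_s*\nu)(z)\,dz$. For $s=1$ this integral is $O(a)$ by \eqref{tr}. So the divergence
theorem gives
\begin{equation}\label{Nt}
|N(t)|\lesssim a+\sum_{s=2^{-j},\,j\ge0}s\left(\int_{|z|=t}|\Psi_s*\nu|\,d\cH^{n-1}
+\int_{|z|<t}|\Psi_s*\nu|\,dz\right).
\end{equation}
Set $\tau_j(y)=\sum_{-1\le i\le j}\alpha(y,s_i)$. We show that, for $s=2^{-j}$ and $|z|\le2$,
\begin{equation}\label{tube}
|\Psi_s*\nu(z)|\lesssim s^{-n}\int_{B(x,10)\cap\{|\pi y-z|<2s\}}\tau_j(y)\,d\mu(y).
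\end{equation}
Let $W=\{y\in X\cap B(x,10):|\pi y-z|<s\}$, and let $\ve$ be a small constant. If $\tau_j\ge\ve$ on $W$,
then \eqref{tube} is trivial. Otherwise take $y\in W$ with $\tau_j(y)<\ve$. By repeated use of Lemma
\ref{flat}(iii), the optimal planes for the balls $B(y,s_i)$, $0\le i\le j$, have dimension $n$ and make an
angle $O(a+\ve)$ with $L$. By Lemma \ref{flat}(ii), $|\Pi(y'-y)|\ge|y'-y|/2$ for all $y'\in X\cap B(x,10)$
with $|y'-y|\ge s$. Hence $W\subset B(y,4s)$. The optimal measure for $B(y,s_j)$ projects to a multiple of
$\sigma$, which annihilates $\Psi_s(z-\cdot)$. Comparing $\mu$ with it we get
$$
|\Psi_s*\nu(z)|\lesssim s^{-n}\mu(B(y,s_j))\,\alpha(y,s_j)
\lesssim s^{-n}\int_{B(y,s)}\alpha(y',s_{j-1})\,d\mu(y'),
$$
and \eqref{tube} follows.

By \eqref{tube}, the integral over the sphere in \eqref{Nt} is at most $Cs^{-1}$ times the integral of
$\tau_j$ over $B(x,10)\cap\{||\pi y|-t|<2s\}$. By Minkowski's inequality its norm in $L^2(1,2)$ is at most
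$Cs^{-1/2}\int_{B(x,10)}\tau_j\,d\mu$. The integral over the ball is at most $C\int_{B(x,10)}\tau_j\,d\mu$.
Summing in $j$ we obtain \eqref{ab}.

\section{Proof of Theorem \ref{T2}}

From now on $\alpha$ is a Carleson function. We prove the following more precise estimate, with a constant
independent of $r>0$:
\begin{equation}\label{dor}
\Big\|\Big(\sum_{2^{-k}\ge r}\gamma_f(\cdot,2^{-k})^2\Big)^{1/2}\Big\|_p\lesssim\|f^\sharp_r\|_p .
\end{equation}
A large number $\kappa=2^m\ge2^{10}$ will be chosen at the end of the section. Until then, constants
without the subscript $\kappa$ do not depend on it.

\subsection{The gradient at a given scale}

Let $\theta$ be the probability density on $\R^n$ proportional to $\psi(|z|)$, and set
$$
\varphi=\theta*\theta_{1/\kappa}*\theta_{1/\kappa^2}*\cdots .
$$
This function is radial, supported in $\{|z|<2\}$, and smooth with bounds independent of $\kappa$. It
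satisfies
\begin{equation}\label{ref}
\varphi_r=\theta_r*\varphi_{r/\kappa}.
\end{equation}
For $n=0$ we put $\theta=\varphi=1$, and all gradients along the plane are zero.

Say that $(x,r)$ is \emph{flat} if $a=\alpha(x,100r)\le\ve_0$, a small constant. In that case let
$\sigma=c\,\cH^n|_L$ be optimal for $B(x,100r)$. Define $\ell_{x,r}f$ as the affine function
$\ell=\ell\circ\pi$ such that
$$
\int_{B(x,3r)}(f-\ell)(y)\,\varphi_r(\Pi(y-x))\,d\mu(y)=0,\quad
\int_{B(x,3r)}(f-\ell)(y)\,\nabla\varphi_r(\Pi(y-x))\,d\mu(y)=0.
$$
This is a linear system for $\ell(x)$ and $\nabla\ell$. With $\sigma$ in place of $\mu$ its matrix would be
the identity, after normalization. By \eqref{tr} it is the identity plus $O(a)$. So $\ell_{x,r}$ is a well
defined projection, and $V_rf(x)=\nabla\ell_{x,r}f$ is given by a kernel with values in the range of $\Pi$:
\begin{equation}\label{ker}
\begin{gathered}
V_rf(x)=\int_{B(x,3r)}K_r(x,y)f(y)\,d\mu(y),\\
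K_r(x,y)=-c^{-1}\nabla\varphi_r(\Pi(y-x))+O\Big(\frac a{r\mu(B(x,r))}\Big).
\end{gathered}
\end{equation}
If $(x,r)$ is not flat, let $\ell_{x,r}f$ be the constant $f_{B(x,r)}$, so that $V_rf(x)=0$.

In both cases $|V_rf(x)|\lesssim\omega_f(x,3r)$ and
\begin{equation}\label{fit}
\fint_{B(x,\lambda r)}|f-\ell_{x,r}f|\,d\mu\le C_\lambda\,r\,\gamma_f(x,2\lambda r),\quad\lambda\ge50.
\end{equation}
If $\alpha(x,2\lambda r)$ is not small, this follows from \eqref{ag}. Otherwise Lemma \ref{flat} shows that,
for any affine $u$, the mean of $|u-u\circ\pi|$ on $B(x,\lambda r)$ is at most
$C_\lambda r\,\alpha(x,2\lambda r)|\nabla u|$. Since $\ell_{x,r}$ fixes $u\circ\pi$ and is bounded on $L^1$ of
that ball, \eqref{fit} follows.

If $(x,r)$ is flat and $u$ is affine with gradient $v$, then $u=u\circ\pi+(v-\Pi v)\cdot(y-\pi y)$, and so
\begin{equation}\label{aff}
V_ru(x)=\Pi v+O(a\,|v-\Pi v|).
\end{equation}
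By Pythagoras' theorem this implies the following bound, which is trivial if $(x,r)$ is not flat:
\begin{equation}\label{contr}
|V_ru(x)|^2\le(1+C\alpha(x,100r)^2)\,|\nabla u|^2 .
\end{equation}

\subsection{One step}

For flat $(x,r)$ let $w(x,\cdot)$ be the probability density, with respect to $\mu$, proportional to
$\psi(|\Pi(\cdot-x)|/r)\chi_{B(x,2r)}$. Otherwise let $w(x,\cdot)=0$. Following the Metropolis rule, define the
probability measure
$$
P_r(x,dy)=\min\{w(x,y),w(y,x)\}\,d\mu(y)+m(x)\,\delta_x(dy),
$$
where $m(x)$ is the missing mass. It is carried by $B(x,2r)$, and $P_r(x,dy)\,d\mu(x)$ is symmetric.

In this subsection $a$, $\omega_f$ and $\gamma_f$ stand for the values of $\alpha$, $\omega_f$ and $\gamma_f$ at
$(x,1000r)$, and $s=r/\kappa$. Say that $(x,r)$ is \emph{very flat} if $a\le\ve_1$, where $\ve_1$ is small
depending on $\kappa$. Then $X\cap B(x,50r)$ is within $s/10$ of $L$. For $y\in X\cap B(x,2r)$ the pairs $(y,r)$
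and $(y,s)$ are flat, and their projections and densities agree with $\Pi$ and $c$ up to relative errors
$O_\kappa(a)$. Consequently
\begin{equation}\label{step}
\min\{w(x,y),w(y,x)\}=c^{-1}\theta_r(\Pi(y-x))+O_\kappa\Big(\frac a{\mu(B(x,r))}\Big),\qquad m(x)=O_\kappa(a).
\end{equation}
In particular $P_r(x,\cdot)\gtrsim\mu/\mu(B(x,r))$ on $B(x,r/2)$, with a constant independent of $\kappa$.

Set
$$
D_f(y)=V_sf(y)-V_rf(x),\qquad G_r(x)^2=\int|D_f(y)|^2\,P_r(x,dy).
$$

\begin{lemma}\label{key}
For all $(x,r)$ and all locally integrable $f$ and $h$,
\begin{gather}
|D_f(y)|\le C_\kappa\gamma_f,\quad y\in X\cap B(x,2r),\label{k1}\\
\left|\int V_sf(y)\cdot V_sh(y)\,P_r(x,dy)-V_rf(x)\cdot V_rh(x)\right|\le C_\kappa\gamma_f\gamma_h,\label{k2}\\
G_r(x)^2\le\int|V_sf(y)|^2P_r(x,dy)-|V_rf(x)|^2+C_\kappa\,a\,\omega_f\gamma_f.\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
In view of \eqref{ag}, the last two statements follow, on expanding the products, from \eqref{k1} and
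\begin{equation}\label{k4}
\left|V_rh(x)\cdot\int D_f(y)\,P_r(x,dy)\right|\le C_\kappa\,a\,\omega_h\gamma_f .
\end{equation}
If $(x,r)$ is not very flat, then $a>\ve_1$ and $\omega_f\le C_\kappa\gamma_f$, so \eqref{k1} and \eqref{k4} are
trivial. Assume that it is very flat. Write $\ell=\ell_{x,r}f$, $v=\nabla\ell$ and $\rho=f-\ell$. Then
$$
D_f(y)=V_s\rho(y)+(V_s\ell(y)-v),
$$
and $|V_s\rho(y)|\le C_\kappa\gamma_f$ by \eqref{fit}.

Let $\Pi_y$ be the projection attached to $(y,s)$. Since $v=\Pi v$, we have $|(I-\Pi_y)v|\le C_\kappa a|v|$. By
\eqref{aff},
$$
V_s\ell(y)-v=-(I-\Pi_y)v+O_\kappa(a^2|v|).
$$
As $a|v|\lesssim\gamma_f$, this proves \eqref{k1}. Moreover
$\Pi(I-\Pi_y)v=\Pi(I-\Pi_y)(I-\Pi_y)\Pi v=O_\kappa(a^2|v|)$. Since $V_rh(x)$ is in the range of $\Pi$, the term
$V_s\ell-v$ contributes an acceptable amount to \eqref{k4}.

It remains to bound $\int V_s\rho\,dP_r(x,\cdot)$ by $C_\kappa a\gamma_f$. The atom at $x$ contributes at most
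this much. The rest is $\int_{B(x,3r)}k(z)\rho(z)\,d\mu(z)$, where by \eqref{ker} and \eqref{step}
$$
k(z)=-c^{-2}\int_{B(x,10r)}\nabla\varphi_s(\Pi(z-y))\,\theta_r(\Pi(y-x))\,d\mu(y)
+O_\kappa\Big(\frac a{r\mu(B(x,r))}\Big).
$$
By \eqref{tr} we may replace $\mu$ by $\sigma$ in this integral with an error of the same size. By \eqref{ref}
the main term then becomes $-c^{-1}\nabla\varphi_r(\Pi(z-x))$. Thus $k(z)=K_r(x,z)+O_\kappa(a/(r\mu(B(x,r))))$.
Since $V_r\rho(x)=0$, the desired bound follows from \eqref{fit}.
\end{proof}

The next lemma says that $G_r$ controls the distance to affine functions.

\begin{lemma}\label{gain}
With $C$ independent of $\kappa$,
$$
\gamma_f(x,r/8)\le C\,G_r(x)+\frac C\kappa\fint_{B(x,r)}\gamma_f(y,100s)\,d\mu(y)+C_\kappa\,a\,\omega_f .
$$
\end{lemma}

\begin{proof}
We may assume that $(x,r)$ is very flat. Keep the notation $\ell$, $v$, $\rho$. For $z\in L\cap B(\pi x,r/2)$ set
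$$
Tg(z)=c^{-1}\int_{B(x,r)}\varphi_s(z-\pi y)\,g(y)\,d\mu(y),\qquad U=T\rho .
$$
Then $|\nabla^jU|\le C_\kappa r^{1-j}\omega_f$ for $j=0,1,2$. By \eqref{ker} and the previous proof, for
$y\in X\cap B(x,r/2)$,
$$
\nabla U(\pi y)=V_s\rho(y)+O_\kappa(a\omega_f)=D_f(y)+O_\kappa(a\omega_f).
$$
By \eqref{step}, the mean of $|\nabla U|\circ\pi$ on $B(x,r/2)$ is at most $CG_r(x)+C_\kappa a\omega_f$. Pass to
$\sigma$ by \eqref{tr}, apply Poincar\'e's inequality on $L\cap B(\pi x,r/4)$, and return to $\mu$ by \eqref{tr}.
We get a constant $c_1$ with
\begin{equation}\label{g1}
\fint_{B(x,r/8)}|U\circ\pi-c_1|\,d\mu\le CrG_r(x)+C_\kappa\,ra\,\omega_f .
\end{equation}

Now fix $y_0\in X\cap B(x,r/4)$ and write $\rho=(f-\ell')+u$, where $\ell'=\ell_{y_0,s}f$ and $u=\ell'-\ell$. The
affine function $u$ satisfies $|u|+r|\nabla u|\le C_\kappa r\omega_f$ on $B(x,r)$. Let $y\in X\cap B(y_0,s)$. Since
$cs^n\simeq\mu(B(y_0,s))$, \eqref{fit} gives
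$$
|T(f-\ell')(\pi y)|\lesssim\fint_{B(y_0,4s)}|f-\ell'|\,d\mu\lesssim s\,\gamma_f(y_0,100s).
$$
Because $\varphi$ is radial, Lemma \ref{flat}(i) and \eqref{tr} give $Tu(\pi y)=u(\pi y)+O_\kappa(ra\omega_f)$.
Finally, the mean of $|u-u\circ\pi|$ on $B(y_0,s)$ is $O_\kappa(ra\omega_f)$. Altogether,
$$
\fint_{B(y_0,s)}|\rho-U\circ\pi|\,d\mu\le Cs\,\gamma_f(y_0,100s)+C_\kappa\,ra\,\omega_f .
$$
Averaging in $y_0$ we get a bound for the mean of $|\rho-U\circ\pi|$ on $B(x,r/8)$. Combine it with \eqref{g1} and
use $\ell+c_1$ in the definition of $\gamma_f(x,r/8)$. The term $\alpha(x,r/8)|v|$ is $O(a\omega_f)$.
\end{proof}

\subsection{The random walk}

Take finitely many radii $r_i$, with $r_{i+1}=r_i/\kappa$. Let the first point of a walk be distributed according
to $\mu$ and, given the past, let $x_{i+1}$ have law $P_{r_i}(x_i,\cdot)$. This defines a $\sigma$-finite measure on
paths, and norms of functions of the path refer to it. By symmetry each $x_i$ has distribution $\mu$, and the
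reversed walk has the same transition kernels. If $\xi$ is the last point, then $|x_i-\xi|<3r_i$. Hence almost
monotone quantities at $(x_i,\lambda r_i)$ are bounded by their values at $(\xi,(\lambda+3)r_i)$, and norms of
functions of $\xi$ are norms in $L^p(\mu)$.

Write $\E_i$ for the conditional expectation given the walk up to time $i$. We use an inequality of Burkholder
\cite[Theorem 21.1]{Bu}, applied conditionally on the first point. If $Y_i$ is determined at time $i+1$ and
$|Y_i|\le d_i$, with $d_i$ determined at time $i$, then
\begin{equation}\label{bdg}
\Big\|\max_j\Big|\sum_{i<j}(Y_i-\E_iY_i)\Big|\Big\|_q\le C_q\Big\|\Big(\sum_id_i^2\Big)^{1/2}\Big\|_q,
\quad0<q<\infty .
\end{equation}

We turn to \eqref{dor}. Assume that $F=\|f^\sharp_r\|_p<\infty$. Let $J$ be a finite interval of integers $k$ with
$2^{-k}\ge r$, and set
$$
\Gamma=\Big\|\Big(\sum_{k\in J}\gamma_f(\cdot,2^{-k})^2\Big)^{1/2}\Big\|_p<\infty .
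$$
Adding or removing $O(m)$ scales at the ends of $J$ changes $\Gamma$ by at most $C_\kappa F$.

Fix a residue class modulo $m$ and run the walk with steps $P_{r_i}$, where $r_i$ ranges over the numbers $2^{-k}$
with $k\in J$ in that class. Let $a_i$, $\omega_i$, $\gamma_i$ be the values of $\alpha$, $\omega_f$, $\gamma_f$ at
$(x_i,1000r_i)$. Set $G_i=G_{r_i}(x_i)$ and
$$
Y_i=|V_{r_{i+1}}f(x_{i+1})|^2-|V_{r_i}f(x_i)|^2 .
$$
By \eqref{k1}, $|Y_i|\le C_\kappa\omega_i\gamma_i$. The sum of the $Y_i$ telescopes and is at most
$C_\kappa f^\sharp_r(\xi)^2$. By \eqref{k3},
$$
\sum_iG_i^2\le C_\kappa f^\sharp_r(\xi)^2-\sum_i(Y_i-\E_iY_i)+C_\kappa\sum_ia_i\omega_i\gamma_i .
$$
Take $L^{p/2}$ quasi-norms. For the first sum on the right use \eqref{bdg} and $\omega_i\lesssim f_r^\sharp(\xi)$.
For the second use Schwarz's inequality and \eqref{ce}. With H\"older's inequality we obtain
\begin{equation}\label{G}
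\Big\|\Big(\sum_iG_i^2\Big)^{1/2}\Big\|_p^2\le C_\kappa(F^2+F\Gamma).
\end{equation}

Next we claim that, for almost every $\xi$,
\begin{equation}\label{back}
\gamma_f(\xi,r_i/16)\le C\,\E[G_i\,|\,\xi]+\frac C\kappa M\big[\gamma_f(\cdot,128r_i/\kappa)\big](\xi)
+C_\kappa(\alpha\omega_f)(\xi,2000r_i).
\end{equation}
This is trivial unless $\alpha(\xi,2000r_i)$ is small, depending on $\kappa$. If it is, run the walk backwards from
$\xi$. The point $x_{i+1}$ is within $r_i/32$ of $\xi$, and $(x_{i+1},r_i)$ is very flat. By \eqref{step}, the
conditional probability that $|x_i-x_{i+1}|<r_i/32$ is bounded below independently of $\kappa$. On this event
$B(\xi,r_i/16)\subset B(x_i,r_i/8)$, and Lemma \ref{gain} at $(x_i,r_i)$ yields \eqref{back}.

We have \eqref{back} for every $r_i=2^{-k}$ with $k\in J$, each residue class using its own walk. Take the norm in
$L^p(\ell^2(J))$. Within a class, conditional expectation given $\xi$ is a contraction on $L^p(\ell^2)$, so the first
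term is controlled by \eqref{G}. For the second we use the Fefferman--Stein inequality, over all $k\in J$ at once,
and for the third \eqref{ce}. The result is
$$
\Gamma\le C_\kappa\big(F+\sqrt{F\Gamma}\big)+\frac C\kappa\,\Gamma .
$$
We now fix $\kappa>2C$ and conclude that $\Gamma\lesssim F$. Letting $J$ increase gives \eqref{dor}, and letting
$r\to0$ gives Theorem \ref{T2}. In what follows constants may depend on $\kappa$.

\section{Proof of Theorem \ref{T3}}

Conditions (3) and (4) are equivalent by Theorem \ref{T1}, and (2) clearly implies (1).

\subsection{The Carleson condition is necessary}

Assume (1) and let $B=B(x_0,2^{-j})$. Let $f_1,\dots,f_d$ be the coordinates of $y-x_0$, multiplied by a cut-off
which equals $1$ on $3B$ and is supported in $4B$. Then $C\chi_{4B}$ is admissible in the definition of
$\|f_l\|_{\dot M^{1,p}}$, so $\|S(f_l)\|_p^p\lesssim\mu(B)$. With $b_k$ as in \eqref{bk}, on $B$ we have
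$\sum_{k\ge j}b_k^2\le\sum_lS(f_l)^2$. Hence the $b_k$ satisfy the hypotheses of Lemma \ref{emb}, and its first
conclusion with $q=2$ is (3).

\subsection{The estimate for \boldmath$S(f)$}

Assume (3) and (4). At a Lebesgue point $x$, telescoping and Minkowski's inequality give
$$
S(f)^2(x)\lesssim\int_0^\infty|f_{B(x,t)}-f_{B(x,t/2)}|^2\,\frac{dt}{t^3}.
$$
The mean of an affine function $\ell$ on $B(x,t)$ is $\ell(x)+t\,\nabla\ell\cdot b(x,t)$. Taking $\ell=\ell_{x,t}f$ and
using \eqref{fit}, we get
$$
t^{-1}|f_{B(x,t)}-f_{B(x,t/2)}|\lesssim\gamma_f(x,100t)+\omega_f(x,3t)\,\big(|b(x,t)|+|b(x,t/2)|\big).
$$
Apply Theorem \ref{T2} to the first term. Apply Lemma \ref{emb}, with $a_k=b_k$ and $u_k=\omega_f(\cdot,12\cdot2^{-k})$,
to the second. We obtain $\|S(f)\|_p\lesssim\|f^\sharp\|_p$.

\subsection{The reverse estimate}

Let $f\in L^p$ with $S(f)\in L^p$. Set $r_i=\kappa^{-i}$, fix an integer $I$, and let $F=\|f^\sharp_{r_I}\|_p$. This is
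finite, because $f^\sharp_r\lesssim Mf/r$. We prove that $F\lesssim\|S(f)\|_p$ uniformly in $I$. By monotone convergence
this will give $\|f^\sharp\|_p\lesssim\|S(f)\|_p$ and complete the proof. A large integer $N$ will be chosen at the end,
and constants depend on it only when written $C_N$.

\vspace*{7pt}
Step 1: choosing the scales. Put $\Lambda=10^5$ and
$$
h_k(x)=\gamma_f(x,2\Lambda r_k)+\alpha(x,2\Lambda r_k)f^\sharp_{r_k}(x).
$$
By \eqref{dor} and \eqref{ce}, $\|(\sum_{k\le I}h_k^2)^{1/2}\|_p\lesssim F$. Split this sum according to the residue of $k$
modulo $N$. For non-negative $\Theta_1,\dots,\Theta_N$ one has
$\sum_l\Theta_l^p\le N^{(1-p/2)_+}(\sum_l\Theta_l^2)^{p/2}$. So there is a class $\mathcal K$ such that
\begin{equation}\label{pig}
\Theta=\Big(\sum_{k\in\mathcal K,\,k\le I}h_k^2\Big)^{1/2}\quad\text{satisfies}\quad
\|\Theta\|_p\lesssim N^{-1/\max(p,2)}F .
\end{equation}
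Let $k_1$ be the largest element of $\mathcal K$ not exceeding $I$, and let $k_0<k_1$ belong to $\mathcal K$. Run the walk
$x_{k_0},\dots,x_{k_1}=\xi$ through all the radii $r_i$ in between. Below, $k$ always denotes an element of
$\mathcal K\cap[k_0,k_1]$. Set $R_k=10^4r_k$ and
\begin{gather*}
\ell_k=\ell_{x_k,r_k}f,\qquad v_k=\nabla\ell_k,\qquad\rho_k=f-\ell_k,\\
g_k=\gamma_f(x_k,\Lambda r_k),\qquad e_k=\frac1{r_k}\fint_{B(x_k,R_k)}|f-A_{R_k}f|\,d\mu .
\end{gather*}
All of these are determined at time $k$. We have $g_k\lesssim h_k(\xi)$ and $|v_k|\lesssim f^\sharp_{r_k}(\xi)$. By \eqref{A2}
and Schwarz's inequality, $\sum_kr_k^{-2}|f-A_{R_k}f|^2\lesssim S(f)^2$ pointwise. The Fefferman--Stein inequality then gives
\begin{equation}\label{ek}
\Big\|\Big(\sum_ke_k^2\Big)^{1/2}\Big\|_p\lesssim\|S(f)\|_p .
\end{equation}

\vspace*{7pt}
Step 2: the remainder is almost smooth. On $X$ we have $\rho_k=H+(f-A_{R_k}f)$, where
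$$
H=A_{R_k}\rho_k+(A_{R_k}\ell_k-\ell_k).
$$
We claim that $|\nabla H|+r_k|\nabla^2H|\lesssim g_k$ on the Euclidean ball $B(x_k,R_k/4)$. For $A_{R_k}\rho_k$ this follows from
\eqref{A1} and \eqref{fit}. If $\alpha(x_k,\Lambda r_k)$ is small, the second term equals $v_k\cdot(A_{R_k}\id-\pi)$. By Lemma
\ref{flat}(iii) and \eqref{A3}, its contribution is $O(\alpha(x_k,\Lambda r_k)|v_k|)=O(g_k)$. Otherwise $|v_k|\lesssim g_k$ by
\eqref{ag}, and \eqref{A1} suffices.

Let $y\in X\cap B(x_k,3r_k)$ and $r_{k+N}\le t\le1000r_k$. Comparing $\rho_k$ with the Taylor polynomials of $H$ at $y$ of degrees
zero and one, we get
\begin{align}
\omega_{\rho_k}(y,t)&\lesssim g_k+C_Ne_k,\label{r1}\\
\gamma_{\rho_k}(y,t)&\lesssim\big(t/r_k+\alpha(y,t)\big)\,g_k+C_Ne_k.\label{r2}
\end{align}

\vspace*{7pt}
Step 3: from $k$ to $k+N$. Let $k<k_1$. For $k\le i<k+N$ set
$$
Y_i=V_{r_{i+1}}\ell_k(x_{i+1})\cdot V_{r_{i+1}}\rho_k(x_{i+1})-V_{r_i}\ell_k(x_i)\cdot V_{r_i}\rho_k(x_i).
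$$
We have $V_{r_k}\rho_k(x_k)=0$. So, with $V$ evaluated at the scale $r_{k+N}$ and the point $x_{k+N}$,
$$
|v_{k+N}|^2=|V\ell_k|^2+|V\rho_k|^2+2\sum_{i=k}^{k+N-1}Y_i .
$$
Now comes the essential point. By \eqref{contr}, whatever the geometry at the intermediate scales,
$$
|V\ell_k|^2\le|v_k|^2+C\alpha(x_{k+N},100r_{k+N})^2|v_k|^2\le|v_k|^2+Ch_{k+N}(\xi)^2 .
$$
By \eqref{r1}, $|V\rho_k|\lesssim g_k+C_Ne_k$. Summing over the blocks we obtain
\begin{equation}\label{sum}
\max_k|v_k|^2\le|v_{k_0}|^2+C\,\Theta(\xi)^2+C_N\sum_ke_k^2+2\max_j\Big|\sum_{i<j}Y_i\Big| .
\end{equation}

\vspace*{7pt}
Step 4: the cross terms. Let $k=k(i)$ be the beginning of the block containing $i$. Set $a_i=\alpha(x_i,1000r_i)$ and
$$
\lambda_i=(\kappa^{k-i}+a_i)\,g_k+C_Ne_k .
$$
At $(x_i,1000r_i)$ we have $\gamma_{\ell_k}\le a_i|v_k|$ and $\omega_{\ell_k}\lesssim|v_k|$. By \eqref{r1} and \eqref{r2} we also have
$\gamma_{\rho_k}\lesssim\lambda_i$ and $a_i\omega_{\rho_k}\lesssim\lambda_i$. Thus \eqref{k1} and \eqref{k2} give
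$$
|Y_i|\lesssim|v_k|\,\lambda_i,\qquad|\E_iY_i|\lesssim a_i|v_k|\,\lambda_i .
$$
Write $\Sigma=\|\Theta\|_p+C_N\|S(f)\|_p$. We claim that
$$
\Big\|\Big(\sum_i\lambda_i^2\Big)^{1/2}\Big\|_p\lesssim\Sigma .
$$
The terms $\kappa^{k-i}g_k$ sum geometrically inside each block, and the terms $C_Ne_k$ are handled by \eqref{ek}. For the terms
$a_ig_k$ note that
$$
a_ig_k\lesssim\alpha(\xi,2000r_i)\,u_i(\xi),\qquad u_i=\gamma_f(\cdot,(\Lambda+3)r_{k(i)}).
$$
If $|y-x|<r_i$ then $u_i(y)\lesssim h_{k(i)}(x)\le\Theta(x)$. So Lemma \ref{emb} bounds these terms by $C\|\Theta\|_p$, with $C$
independent of $N$. The claim follows.

By \eqref{bdg} and $|v_k|\lesssim f^\sharp_{r_I}(\xi)$, the maximal partial sum of the $Y_i-\E_iY_i$ has $L^{p/2}$ quasi-norm
$O(F\Sigma)$. Moreover
$$
\sum_i|\E_iY_i|\lesssim\Big(\sum_i\alpha(\xi,2000r_i)^2f^\sharp_{r_i}(\xi)^2\Big)^{1/2}\Big(\sum_i\lambda_i^2\Big)^{1/2},
$$
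which by \eqref{ce} also has quasi-norm $O(F\Sigma)$. Since $\|v_{k_0}\|_p\lesssim\|f\|_p/r_{k_0}$, \eqref{sum} yields
\begin{equation}\label{max}
\big\|\max_k|v_k|\big\|_p^2\lesssim r_{k_0}^{-2}\|f\|_p^2+\Sigma^2+F\Sigma .
\end{equation}

\vspace*{7pt}
Step 5: conclusion. For $r_{k+N}\le t\le r_k$, \eqref{r1} gives $\omega_f(\xi,t)\lesssim|v_k|+g_k+C_Ne_k$. These intervals cover
$[r_I,r_{k_0}]$. For $t\ge r_{k_0}$ we have $\omega_f(\xi,t)\lesssim Mf(\xi)/r_{k_0}$. Hence $F^2$ is bounded by a constant times the right
hand side of \eqref{max}. Letting $k_0\to-\infty$ we get $F^2\lesssim\Sigma^2+F\Sigma$, and so $F\lesssim\Sigma$. By \eqref{pig},
$$
F\le CN^{-1/\max(p,2)}F+C_N\|S(f)\|_p .
$$
Since $F$ is finite, a large $N$ gives $F\lesssim\|S(f)\|_p$. This proves Theorem \ref{T3}.

\subsection{Proof of the Corollary}

For (a) we use Tolsa's theorem \cite[Theorem 1.2]{To}. It states that an Ahlfors regular measure of integer dimension $s<d$ is uniformly
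rectifiable if and only if the numbers $\alpha_s$, defined like $\alpha$ but with $s$-planes only, satisfy the Carleson condition for radii
below $\diam X$. Condition (3) is unchanged if we regard $X$ as a subset of $\R^{d+1}$, so we may assume that $s<d$.

We have $\alpha\le\alpha_s$, and comparison with a point mass gives $\alpha(x,r)\lesssim\diam X/r$. Thus uniform rectifiability implies (4).
Conversely, under (4) the function $\alpha$ takes arbitrarily small values at radii below $\diam X$. By Lemma \ref{flat}(ii) and Ahlfors
regularity, whenever $\alpha(x,r)$ is small enough at such a radius, the optimal measure has dimension $s$. Hence $s$ is an integer and
$\alpha_s\lesssim\alpha$, and Tolsa's theorem applies.

In (b), $\mu$ is Ahlfors $d$-regular in $\R^d$, and so it is trivially uniformly rectifiable. It remains to recall that
$M^{1,p}=W^{1,p}(\Omega)$ for bounded Lipschitz domains \cite{H}.

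For (c), let $h$ be $\lambda$-bi-Lipschitz and let $\mu'$ be the image of $\mu$, which is doubling. Apply Theorem \ref{T2} with $p=2$ to the
components of $h-h(x_0)$ multiplied by cut-offs. This shows that $\gamma_h=\sum_l\gamma_{h_l}$ is a Carleson function. Given $x$ and $r$, set
$R=10\lambda r$ and $\tau=(\alpha+\gamma_h)(x,100R)$. It is enough to show that the number $\alpha(h(x),r)$ of $\mu'$ is $O_\lambda(\tau)$, and we
may assume that $\tau$ is small.

Let $\sigma$ be optimal for $B(x,100R)$ and let $\ell=\ell_{x,R}h$, taken componentwise. By \eqref{fit} the Lipschitz map $h-\ell$ has mean norm
$O(\tau R)$ on $B(x,50R)$, so by doubling $|h-\ell|/R$ is uniformly small on $X\cap B(x,25R)$. By Lemma \ref{flat}(ii), $\ell$ is then bi-Lipschitz
on $L$, and the image $\sigma'$ of $\sigma$ under $\ell$ is flat. Let $g$ be $1$-Lipschitz and vanish outside $B(h(x),r)$. Then $g\circ\ell$, as a
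function on $L$, is supported in $B(\pi x,R)$. By \eqref{fit} and \eqref{tr},
$$
\int g\,d\mu'=\int_{B(x,50R)}g\circ\ell\,d\mu+O_\lambda\big(\tau R\mu(B(x,R))\big)
=\int g\,d\sigma'+O_\lambda\big(\tau R\mu(B(x,R))\big),
$$
as required.

\section{Final remarks}

When $X$ is compact, (1) is equivalent to the bare inclusion of $M^{1,p}$ in the space of \cite{AMV}. This follows from the closed graph theorem and
the inequality $\|f-f_X\|_p\lesssim\diam X\,\|f\|_{\dot M^{1,p}}$. So on every compact Ahlfors regular set which is not uniformly rectifiable there
is a Haj\l asz function with $S(f)\notin L^p$.

If $(X,\mu)$ supports a weak $(1,p)$-Poincar\'e inequality, then $M^{1,p}$ is the Newtonian space $N^{1,p}$, by \cite{Sh} and \cite{KZ}. For such
spaces Theorem \ref{T3} therefore settles the comparison with $N^{1,p}$ as well. Azzam \cite{Az} proved that an Ahlfors $n$-regular subset of $\R^d$,
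$n\ge2$, with a weak $(1,n)$-Poincar\'e inequality is uniformly rectifiable, so (3) is automatic for those sets. Whenever (3) holds, the Sobolev
embedding and Poincar\'e inequalities asked for in \cite{AMV} follow, at first order, from those known for $M^{1,p}$ \cite{H}.

Our results concern smoothness of order one and the Euclidean distance. The latter enters through Lemma \ref{beta} and through \eqref{contr}, where
it matters that orthogonal projections do not increase length. We do not know what replaces Theorem \ref{T3} in a general doubling metric space. Nor
do we know whether the inequality $\|f\|_{\dot M^{1,p}}\le C\|S(f)\|_p$, taken by itself, holds for every doubling measure on $\R^d$.

\end{document}
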